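\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }%
{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Linear Order of the Variance of the
Optimal Alignments Score for an Asymmetric Scoring Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal alignment score $L_n$ of two independent uniform
binary words of length $n$, when a pair of zeros scores $1$, a pair of
ones scores $\sigma$, and nothing else scores. Houdr\'e and Matzinger
proved that $\var L_n$ is of order $n$ for large $\sigma$. We deduce
this from two one-step comparisons and the Cauchy--Schwarz inequality,
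in the explicit form $\var L_n\ge(\sigma-7)^2n/48$, valid for all
$\sigma>7$ and all $n\ge1$.
\end{abstract}

\section{Introduction}

To align two words is to pair some letters of the first with letters
of the second, keeping their order. For instance, $x=11010$ and
$y=01000$ can be aligned as follows:
\begin{equation}\label{example}
\begin{array}{c|c|c|c|c|c|c}
1&1&0&1&0& & \\\hline
 & &0&1&0&0&0
\end{array}\,.
\end{equation}
Given a scoring function $s$, and with no charge for gaps, this
alignment earns $s(1,1)+2s(0,0)$. The most that any alignment earns is
the \emph{optimal alignment score}. For $s(a,b)=\delta_{ab}$ it is the
length of the longest common subsequences (LCS) of the two words.

Let $L_n$ be the optimal score of two independent iid words of length
$n$. Chv\'atal and Sankoff \cite{CS} raised the question of the order
of $\var L_n$ in the LCS case. Steele \cite{Steele} proved a linear
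upper bound, and the simulations of Waterman \cite{Waterman} pointed to
\begin{equation}\label{order}
\var L_n=\Theta(n).
\end{equation}
This order is known when one word uses a letter absent from the other
\cite{BM,HL}, and when one letter is far more likely than the rest
\cite{LM,HMa}. Houdr\'e and Matzinger \cite{HM} established it for
equiprobable binary letters, provided $s(1,1)$ is large compared with
$s(0,0)$. Theirs is the theorem reproved here.

The proof in \cite{HM} moves a zero from one block to another, and
shows that the score tends to increase. This calls for large deviation
estimates over a family containing the optimal alignments. Local limit
theorems and martingale bounds then convert the increase into a
variance bound. General versions of such a conversion are in
\cite{HaM,GHL}, where the increase is a hypothesis to be checked in
each model.

The proof below uses none of these tools, and needs no information on
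what optimal alignments look like. It rests on one observation. The
increment $\E L_n-\E L_{n-1}$ is the mean gain from inserting a random
letter into each word, \emph{wherever the insertion is made}. Inserting
at the end shows that this mean is large. Inserting two zeros, at any
position, gains at most $2$. Hence zeros pull the score below its mean,
at every position.

The separate ingredients are not new. Tying the fluctuations of the
score to those of a count is the plan of \cite{BM,LM,HM}. Growing an
iid word by random insertions is a device of Bonetto and Matzinger
\cite{BM}, and the insertion at the end is the superadditivity of
\cite{CS}. Bounding a variance from below by the mean effects of single
coordinates is classical, see Newman and Piza \cite{NP} for first
passage percolation. The closest work in method is that of Deslandes
and Houdr\'e \cite{DH}, who apply variance bounds of this kind to the
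LCS. To the best of my recollection, their treatment of the model with
an absent letter also compares a word with the word one letter shorter.
The contribution here is the observation above, which replaces the
whole analysis of the bias in \cite{HM}.

\section{The Main Result}

Let $(X_i)_{i\ge1}$ and $(Y_i)_{i\ge1}$ be independent sequences of iid
Bernoulli variables with parameter $1/2$. There is no gap penalty, and
\begin{equation}\label{score}
s(0,1)=s(1,0)=0,\qquad s(0,0)=1,\qquad s(1,1)=\sigma>0.
\end{equation}
An \emph{alignment} of two words $x,y$ of length $n$ consists of indices
$1\le\pi(1)<\cdots<\pi(k)\le n$ and $1\le\nu(1)<\cdots<\nu(k)\le n$,
where $0\le k\le n$. Maximizing over all alignments, set
$$S(x;y):=\max\sum_{j=1}^k s\bigl(x_{\pi(j)},y_{\nu(j)}\bigr).$$
Finally, let $X:=X_1\cdots X_n$, $Y:=Y_1\cdots Y_n$ and $L_n:=S(X;Y)$,
with $L_0=0$.

\begin{theorem}\label{main}
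If $\sigma>7$, then for every $n\ge1$,
$$\var L_n\ge\frac{(\sigma-7)^2}{48}\,n.$$
In particular, with $s^*=8$ and $C=1/48$, one has $\var L_n\ge Cn$ for
all $n\ge1$ whenever $s(1,1)\ge s^*$.
\end{theorem}

The last assertion is the main theorem of \cite{HM} (Theorem~2.1
there). As in that paper, \eqref{order} follows from the
Efron--Stein--Steele inequality \cite{Steele}. This states that a
square integrable function $F$ of independent variables satisfies
$\var F\le\frac12\sum_j\E(F-F_j)^2$, where $F_j$ is obtained by
resampling the $j$-th variable. Resampling one of the $2n$ letters
changes it with probability $1/2$, and then moves $L_n$ by at most
$\sigma$. So $\var L_n\le\sigma^2n/2$.

Theorem~\ref{main} comes from the following bias.

\begin{theorem}\label{bias}
Let $A_i:=\{X_i=Y_i=0\}$. For all $1\le i\le n$,
$$\E(L_n\mid A_i)\le\E L_n-\frac{\sigma-7}{4}.$$
\end{theorem}

To see the mechanism, erase the third letter of both words in
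\eqref{example}. The two erased zeros are not aligned with each other,
so two pairs are destroyed. Each is worth only $1$, however large
$\sigma$ is. By contrast, erasing the last letter of both random words
costs on average at least $(\sigma+1)/4$.

\subsection{The size of $s(1,1)$}
The condition $\sigma>7$ is just $(\sigma+1)/4>2$. For comparison, the
informal computation in \cite[Section~2.1]{HM} arrives at
$\sigma\ge10^4$. The value $7$ is not claimed to be optimal, and the
argument says nothing about the LCS case $\sigma=1$.

\section{Proof of the Main Theorem}

We first derive Theorem~\ref{main} from Theorem~\ref{bias}, which is
proved in the next section. Let $N:=\sum_{i=1}^n\mathbf 1_{A_i}$. The
events $A_i$ are independent with probability $1/4$, so
$\var N=3n/16$. By Theorem~\ref{bias},
$$\cov(L_n,N)=\sum_{i=1}^n\PP(A_i)\bigl(\E(L_n\mid A_i)-\E L_n\bigr)
\le-\frac{(\sigma-7)\,n}{16}<0.$$
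The Cauchy--Schwarz inequality now gives
$$\var L_n\ge\frac{\cov(L_n,N)^2}{\var N}
\ge\frac{(\sigma-7)^2n^2}{256}\cdot\frac{16}{3n}
=\frac{(\sigma-7)^2}{48}\,n.\eqno{\rule{0.5em}{0.5em}}$$

\section{Combinatorics and Expectation Bounds}

Write $x^{(i)}$ for the word $x$ with its $i$-th letter erased.

\begin{lemma}\label{erase}
For binary words $x,y$ of length $n\ge1$,
\begin{align}
S(x;y)&\ge S\bigl(x^{(n)};y^{(n)}\bigr)+s(x_n,y_n),\label{end}\\
S(x;y)&\le S\bigl(x^{(i)};y^{(i)}\bigr)+2
\qquad\text{if }x_i=y_i=0.\label{zeros}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{end}, append the pair $(x_n,y_n)$ to an optimal alignment of
$x^{(n)}$ and $y^{(n)}$. For \eqref{zeros}, take an optimal alignment
of $x$ and $y$ and discard the pairs that use $x_i$ or $y_i$. There are
at most two of them. Each contains a zero, and so scores at most $1$.
The remaining pairs form an alignment of $x^{(i)}$ and $y^{(i)}$.
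\end{proof}

\begin{proof}[Proof of Theorem~\ref{bias}]
Taking expectations in \eqref{end} gives
\begin{equation}\label{lower}
\E L_n\ge\E L_{n-1}+\E\,s(X_n,Y_n)=\E L_{n-1}+\frac{\sigma+1}{4}.
\end{equation}
The words $X^{(i)}$ and $Y^{(i)}$ are two independent uniform binary
words of length $n-1$, and the pair they form is independent of $A_i$.
Hence, by \eqref{zeros},
\begin{equation}\label{upper}
\E(L_n\mid A_i)\le\E\,S\bigl(X^{(i)};Y^{(i)}\bigr)+2=\E L_{n-1}+2.
\end{equation}
Subtracting \eqref{upper} from \eqref{lower} yields
$\E L_n-\E(L_n\mid A_i)\ge(\sigma-7)/4$.
\end{proof}

\noindent\textbf{Remark.} The same lines apply to two independent iid
words over any finite alphabet, with any scoring function $s\ge0$. Fix
letters $a,b$ such that $p:=\PP(X_1=a,Y_1=b)\in(0,1)$, and take
$A_i=\{X_i=a,Y_i=b\}$. The constant $2$ in \eqref{zeros} becomes
$K:=\max_c s(a,c)+\max_c s(c,b)$, and $\var N=np(1-p)$. So whenever
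$\E\,s(X_1,Y_1)>K$,
$$\var L_n\ge\frac{p}{1-p}\bigl(\E\,s(X_1,Y_1)-K\bigr)^2\,n
\qquad\text{for all }n\ge1.$$

\end{document}
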